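\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mZ}{\mathbb Z}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mR}{\mathbb R}
\newcommand{\mC}{\mathbb C}
\newcommand{\mH}{\mathbb H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\tK}{\tilde K}
\newcommand{\fin}{\mathcal{FIN}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{proposition}[Thm]{Proposition}
\newtheorem{lemma}[Thm]{Lemma}
\newtheorem{corollary}[Thm]{Corollary}
\newtheorem{example}[Thm]{Example}

\begin{document}

\title{Lower algebraic $K$-theory of arbitrary Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

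\begin{abstract}
For any Coxeter group $W$ of finite rank, we show that $K_{-1}(\mZ W)$ is free abelian, and we compute its rank. We also compute the rank of $K_n(\mZ W)$ in every degree, in terms of a finite complex read off from the Coxeter diagram. This extends to all Coxeter groups the formulas of Lafont, Magurn and Ortiz for reflection groups of $\mH^3$. After inverting $2$, the first and second homology groups of this complex split off from $\tK_0(\mZ W)$ and $Wh(W)$. An example shows that the underlying spectral sequence need not collapse at the prime $2$.
\end{abstract}

\maketitle

\section{Introduction}

The lower $K$-groups $Wh(\Gamma)$, $\tK_0(\mZ\Gamma)$ and $K_{-1}(\mZ\Gamma)$ of a discrete group $\Gamma$ carry the obstructions to trivializing $h$-cobordisms, to finding finite models for spaces, and to the bounded versions of these problems. The Farrell--Jones isomorphism conjecture turns their computation into a homological problem. Solving that problem explicitly requires good control of the finite subgroups of $\Gamma$, and of the way they fit together.

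Reflection groups have been a natural testing ground. Lafont and Ortiz \cite{LO} treated the hyperbolic 3-simplex reflection groups. Lafont, Magurn and Ortiz \cite{LMO} then considered the reflection group $\Gamma_P$ of any finite volume Coxeter polyhedron $P\subset\mH^3$. They found the rank of $Wh(\Gamma_P)$, and showed that $K_{-1}(\mZ\Gamma_P)$ is torsion-free of an explicit rank \cite[Theorems 5 and 6]{LMO}. There are also computations for split 3-dimensional crystallographic groups \cite{FO}, for right-angled Coxeter groups \cite{KLL}, and for the topological $K$-theory of cocompact $\Gamma_P$ \cite{LORS}. All of these rest on a restricted list of finite subgroups. For general groups satisfying the conjecture, L\"uck \cite{L} and Grunewald \cite{G} express $K_n(\mZ\Gamma)\otimes\mQ$ through the homology of centralizers, but this gives no information about torsion.

Now let $(W,S)$ be {\it any} Coxeter system with $S$ finite. To each conjugacy class of finite parabolic subgroups $W_T$ we attach a finite complex $Y_T$, and three integers $e(T)$, $e_\mQ(T)$, $\kappa(T)$ which count elliptic conjugacy classes of $W_T$. Our goal is to prove that
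\begin{gather*}
K_{-1}(\mZ W)\cong\bigoplus_T\mZ^{\kappa(T)},\qquad \rk\tK_0(\mZ W)=\sum_T\kappa(T)\,b_1(Y_T),\\
\rk Wh(W)=\sum_T\big[e(T)-e_\mQ(T)+\kappa(T)\,b_2(Y_T)\big],
\end{gather*}
where $b_i$ denotes the $i$-th Betti number. For $W=\Gamma_P$ the Betti number terms vanish, and one recovers the two theorems of \cite{LMO}.

Section 2 contains the definitions and the background material. In Section 3 we study finite Coxeter groups. The key result (Theorem 5) is that $K_{-1}$ remains torsion-free after dividing out everything induced from proper parabolic subgroups. We start from a theorem of Solleveld \cite{So} on complex characters of Weyl groups, and extend it to all finite Coxeter groups and to rational and $p$-adic representations. Section 4 assembles this information. For every Coxeter group, we obtain:
\begin{itemize}
\item a complete computation of $K_{-1}(\mZ W)$ (Theorem 8),
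\item the rank of $K_n(\mZ W)$ for every $n$ (Theorem 10),
\item an exact sequence for $\tK_0(\mZ W)$ and, after inverting $2$, splittings of $\tK_0(\mZ W)$ and $Wh(W)$ with summands $H_1(Y_T)^{\kappa(T)}$ and $H_2(Y_T)^{\kappa(T)}$ respectively (Theorem 11).
\end{itemize}
The last item is not a closed formula. It involves the class groups and Whitehead groups of the finite parabolic subgroups, and a torsion Nil-term, which we do not compute. The $2$-primary extension problems are also left open.

In the Appendix (Section 5), we exhibit several phenomena which do not occur for the groups $\Gamma_P$. The group $\tK_0(\mZ W)$ can have positive rank (Example 13). Arbitrary odd torsion appears, even when all finite subgroups are $\{2,3\}$-groups (Example 14). Finally, the spectral sequence, which always collapses in \cite{LMO}, can have a non-zero differential (Example 15).

\section{Background material: Coxeter groups, normalizers, and the isomorphism conjecture}

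We first recall some facts on parabolic subgroups (Section 2.1) and their normalizers (Section 2.2). We then define the complexes $Y_T$ (Section 2.3), and state what we need from the isomorphism conjecture (Section 2.4). General references are \cite{Da}, \cite{GP} and \cite{LR}.

\subsection{Parabolic subgroups and elliptic elements}
A subset $U\subseteq S$ is {\it spherical} if $W_U=\langle U\rangle$ is finite. Let $\cS$ be the poset of spherical subsets, including $\emptyset$. The conjugates of the groups generated by subsets of $S$ are the {\it parabolic} subgroups. Every finite subgroup lies in a unique smallest parabolic subgroup, which is finite. The parabolic subgroups of $W$ contained in $W_U$ are exactly those of $W_U$.

Let $G$ be a finite Coxeter group. A subgroup of $G$ lies in a proper parabolic subgroup if and only if it fixes a non-zero vector of the reflection representation. An element is {\it elliptic} if it lies in no proper parabolic subgroup. We will use the following results \cite[Theorems 6.3.8 and 3.2.12]{GP}.
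\begin{enumerate}
\item[(F1)] Every complex representation of $G$ is realizable over $\mR$, and over $\mQ$ if $G$ is a Weyl group.
\item[(F2)] Let $P$ run over the parabolic subgroups of $G$, up to conjugacy. Then inclusion gives a bijection from the disjoint union of the sets of elliptic conjugacy classes of the groups $P$ to the set of conjugacy classes of $G$.
\end{enumerate}

Two elements lie in the same {\it $\mQ$-class} if they generate conjugate subgroups. For $x\in G$, let $g_p(x)$ be the number of primes above $p$ in the field generated by the character values $\chi(x)$. This is the number of $\mQ_p$-conjugacy classes in the $\mQ$-class of $x$. Let $e(G)$ be the number of elliptic conjugacy classes, let $e_\mQ(G)$ be the number of elliptic $\mQ$-classes, and set
\begin{equation}\label{kappa}
\kappa(G)=\sum_x\Big(-1+\sum_{p\,\mid\,\ord(x)}g_p(x)\Big),
\end{equation}
where $x\neq1$ runs over representatives of the elliptic $\mQ$-classes. For a Weyl group, $e=e_\mQ$ and every $g_p(x)$ equals $1$. We abbreviate $\kappa(W_T)$ to $\kappa(T)$, and similarly for $e$ and $e_\mQ$.

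\subsection{Normalizers}
Let $w_J$ be the longest element of $W_J$. Conjugation by $w_J$ induces the {\it opposition involution} of the diagram $J$. If $J\cup\{s\}$ is spherical, then $w_{J\cup\{s\}}w_J$ conjugates $J$ onto a subset of $J\cup\{s\}$; we call this an {\it elementary move}. By a theorem of Deodhar \cite[Proposition 5.5]{De} (see also \cite{BH}), an element conjugating $W_J$ to $W_{J'}$, for spherical $J$ and $J'$, is a product of an element of $W_J$ and a chain of elementary moves leading from $J$ to $J'$.

\begin{lemma}\label{mono}
Let $T\in\cS$ and $n\in N_W(W_T)$. After multiplying $n$ by an element of $W_T$, conjugation by $n$ permutes $T$, and preserves each component of $T$ which is not of type $A$. On such a component it induces an inner automorphism, except possibly in type $D$.
\end{lemma}

\begin{proof}
We may assume that $n$ is a chain of elementary moves. A connected spherical diagram which is not of type $A$ has either a unique branch vertex or a unique edge with label $\geq4$, but not both. Call this its core. An opposition involution preserves each component and its core, and it fixes both ends of a core edge with even label. The core of a component of $J$ is also the core of the component of $J\cup\{s\}$ containing it. An elementary move is a composite of the opposition involutions of $J$ and $J\cup\{s\}$, so it preserves all cores, and fixes the ends of the even ones. Hence $n$ preserves each component having a core. Outside type $D$, it can act non-trivially on such a diagram only in types $E_6$ and $I_2(m)$ with $m$ odd. There it acts as the longest element does.
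\end{proof}

\subsection{The complexes $Y_T$}
Let $\cT\subseteq\cS$ contain one subset $T$ for each conjugacy class of finite parabolic subgroups $W_T$. For $U\in\cS$, let $\cC(U)$ be the set of $W_U$-conjugacy classes of parabolic subgroups of $W_U$. Let $\cC_T(U)\subseteq\cC(U)$ consist of the classes which are conjugate to $W_T$ in $W$. Order the pairs $(U,c)$ with $c\in\cC_T(U)$ by setting $(U,c)\leq(U',c')$ if $U\subseteq U'$ and $c$ maps to $c'$. We define $Y_T$ to be the order complex of this finite poset. Note that $Y_\emptyset$ is a cone.

The Davis complex $\Sigma$ is the order complex of the poset of cosets $wW_U$, $U\in\cS$. It is a model for $E_{\fin}W$. A simplex $wW_{U_0}\subset\dots\subset wW_{U_r}$ is fixed by $W_T$ exactly when $w^{-1}W_Tw\subseteq W_{U_0}$. Its orbit under $N=N_W(W_T)$ is then determined by the $U_i$ and the class of $w^{-1}W_Tw$ in $\cC_T(U_0)$. So $Y_T=\Sigma^{W_T}/N$. As $\Sigma^{W_T}$ is contractible, $Y_T$ is connected and
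\begin{equation}\label{YN}
H_*(Y_T;\mQ)\cong H_*(N/W_T;\mQ).
\end{equation}
In particular, the $Y_T$ are the components of the order complex of all pairs $(U,c)$ with $c\in\cC(U)$. Since $\cC(U)$ is the set of subsets of $U$ modulo elementary moves inside $U$, both $\cT$ and the $Y_T$ can be read off from the Coxeter diagram.

\subsection{Isomorphism conjecture and splitting formulas}
The group $W$ acts geometrically on the CAT(0) complex $\Sigma$, so it satisfies the $K$-theoretic Farrell--Jones conjecture \cite{BL}, \cite{W}. By \cite{B}, this gives a splitting
\begin{equation}\label{split}
K_n(\mZ W)\cong H_n^W(\Sigma;\mathbf K)\oplus\cN_n(W),
\end{equation}
where $\mathbf K$ is non-connective $K$-theory, and the Nil-term $\cN_n(W)$ is the relative homology of the virtually cyclic and finite families. The Nil-term is torsion \cite{G}, and it vanishes for $n\leq-1$ \cite{FJ}. See \cite{CPT} for recent work on the Nil-groups it is built from.

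The first summand in \eqref{split} is $\pi_n$ of the homotopy colimit of the spectra $\mathbf K(\mZ W_U)$, $U\in\cS$. It is therefore computed by a spectral sequence with
\begin{equation}\label{ss}
E^2_{i,q}=H_i(\cS;K_q).
\end{equation}
Here, for a functor $F$ on $\cS$, we write $H_*(\cS;F)$ for the homology of the chain complex $\bigoplus_{U_0\subset\dots\subset U_i}F(U_0)$, and $K_q$ stands for $U\mapsto K_q(\mZ W_U)$. Thus $H_0(\cS;F)$ is the colimit of $F$. The rows $q\leq-2$ vanish \cite{C}.

Rationally, one has \cite{L}, \cite{G}, \cite[Section 8.2.2]{LR}
\begin{equation}\label{chern}
K_n(\mZ W)\otimes\mQ\cong\bigoplus_{(C)}\ \bigoplus_{i+q=n}H_i(Z_W(C);\mQ)\otimes_{\mQ[N_W(C)/Z_W(C)]}\Theta_q(C).
\end{equation}
The sum is over conjugacy classes of finite cyclic subgroups, $Z_W(C)$ is the centralizer, and $\Theta_q(C)$ is $K_q(\mZ C)\otimes\mQ$ modulo the classes induced from proper subgroups.

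\section{Lower algebraic $K$-theory of finite Coxeter groups}

In this section $G$ is a finite Coxeter group. We split its representation groups into induced and elliptic parts (Section 3.1), and apply this to $K_{-1}$ (Section 3.2). We then determine the action of duality on the lower $K$-groups (Section 3.3).

\subsection{Induced and elliptic characters}
Let $R(G)$ be the group of virtual characters. Fix embeddings of $\bar\mQ$ into $\mC$ and into each $\bar\mQ_p$. For a finite extension $F$ of $\mQ$ or $\mQ_p$, we identify $K_0(FG)$ with a subgroup $R_F(G)\subseteq R(G)$. Let $I(G)\subseteq R(G)$ and $I_F(G)\subseteq R_F(G)$ be generated by the complex representations, respectively the $F$-representations, induced from proper parabolic subgroups. Then $I(G)\otimes\mC$ is the space of class functions vanishing on the elliptic elements. The quotient $R(G)/I(G)$ is the group of elliptic representations studied by Reeder \cite{R}.

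\begin{proposition}\label{irr}
If $G$ is irreducible, then $I(G)$ has a Galois stable complement $E(G)$ in $R(G)$ such that:
\begin{enumerate}
\item in type $A$, $E(G)$ is spanned by the trivial character, and in type $D$, every diagram automorphism fixes $E(G)$ pointwise;
\item every irreducible character $\chi$ lies either in $E(G)$ or in $I_L(G)+(E(G)\cap R_L(G))$, where $L=\mQ(\chi)$.
\end{enumerate}
\end{proposition}

For a product of irreducible groups $G_i$, we set $E(G)=\bigotimes E(G_i)$. This is again a Galois stable complement to $I(G)$.

\begin{proof}
We use induction on the rank. Let $W_J$ run over the proper parabolic subgroups up to conjugacy, and let $B_J$ be a basis of $E(W_J)$. By transitivity of induction, the characters $\Ind_{W_J}^Gb$ with $b\in B_J$ span $I(G)$. By (F2), their number is the number of non-elliptic classes, which is the rank of $I(G)$. As in \cite[Section 1.1]{So}, this gives:

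\vskip 5pt
\noindent{\bf Fact 1:} The characters $\Ind_{W_J}^Gb$ form a basis of $I(G)$.
\vskip 5pt

\noindent{\bf Case 1: Weyl groups.} Solleveld \cite[Theorem 1.2]{So} proved that $R(G)/I(G)$ is torsion-free. So a complement exists, and by (F1) any complement is Galois stable and satisfies (2). In type $A$, the Young permutation characters form a basis of $R(G)$. All but the trivial one lie in $I(G)$, which has corank one. This gives (1) in type $A$.

In type $D_n$, let $\Omega$ be the group of diagram automorphisms. A proper subdiagram $J$ has at most one component of type $D_k$, $k\geq4$, and its other components are of type $A$. Fix a basis of $E(D_k)$ for each $4\leq k<n$, and let $B_J$ be its tensor product with trivial characters. By induction, this choice is compatible with all isomorphisms between subdiagrams. Hence $\Omega$ permutes the basis in Fact 1, and so $H^1(\Omega;I(G))=0$.

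The elliptic classes of $G$ are distinguished by their characteristic polynomials $\prod(t^{\lambda_i}+1)$, so $\Omega$ fixes each of them. It therefore acts trivially on the torsion-free group $R(G)/I(G)$. It follows that $R(G)^\Omega\to R(G)/I(G)$ is onto, and we let $E(G)$ be the image of a section.

\vskip 5pt
For the remaining types we use a criterion. Call a class function on the non-elliptic elements {\it locally integral} if it restricts to a virtual character on every subgroup fixing a non-zero vector. By Frobenius reciprocity, these functions form the lattice dual to $I(G)$.

\vskip 5pt
\noindent{\bf Fact 2:} Let $G$ be of type $I_2(m)$, $H_3$ or $H_4$. Suppose a Galois stable set $X$ of irreducible characters restricts to a basis of the locally integral functions. Then we may take for $E(G)$ the span of the irreducible characters outside $X$.
\vskip 5pt

Indeed, the hypothesis says that the coordinate projection $I(G)\to\mZ X$ is an isomorphism. So $E(G)$ is a Galois stable complement. Let $\chi\in X$ and $L=\mQ(\chi)$, and write $\chi=\iota+\eta$ with $\iota\in I(G)$ and $\eta\in E(G)$. Then $\iota$ is fixed by $\mathrm{Gal}(\bar\mQ/L)$.

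The components of the proper subdiagrams have types $A$, $I_2(5)$ or $H_3$. So each $B_J$ can be taken to be a Galois stable set of irreducible characters, and these are realizable over their fields of values. The Galois group then permutes the basis in Fact 1. Thus $\iota$ is a combination of orbit sums, and lies in $I_L(G)$. As $\chi$ has multiplicity one in $\iota$, its Schur index is $1$. Hence $\chi,\eta\in R_L(G)$, which proves Fact 2.

\vskip 5pt
\noindent{\bf Case 2: $I_2(m)$, $m\neq3,4,6$.} A locally integral function consists of integers of the same parity, one at the identity and one at each class of reflections. We take $X=\{1,\det\}$, together with one more linear character if $m$ is even.

\vskip 5pt
\noindent{\bf Case 3: $H_3$.} Here $G=\mathrm{Alt}_5\times\{\pm1\}$. The non-elliptic elements are the rotations and the reflections. So a locally integral function is a class function $f$ on $\mathrm{Alt}_5$, together with a value $r$ on the reflections. The function $f$ is a virtual character on each cyclic subgroup. Restricting to a parabolic subgroup of type $A_1\times A_1$ gives $f(1)\equiv f(x)\pmod4$ for involutions $x$. So $f$ is also a virtual character on the Klein four-groups, and Brauer's characterization of characters gives $f\in R(\mathrm{Alt}_5)$.

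After subtracting a character of $G/\{\pm1\}$, we have $f=0$. The same parabolic subgroup now shows that $r$ is even, so the function is a multiple of $1-\det$. We take for $X$ the five irreducible characters of $G/\{\pm1\}$, together with $\det$.

\vskip 5pt
\noindent{\bf Case 4: $H_4$.} Let $B\cong SL_2(5)$ be the binary icosahedral group of unit quaternions. Then $G$ consists of the maps $(a,b)\colon x\mapsto axb^{-1}$ and the maps $(a,b)\sigma$, where $a,b\in B$ and $\sigma(x)=\bar x$. Every $(a,b)\sigma$ is non-elliptic, and its class depends only on the class of $ab$ in $B$. The map $(a,b)$ is non-elliptic exactly when $a$ and $b$ have the same real part. They are then conjugate in $B$, so $(a,b)$ is conjugate to $(a,a)$. We can therefore describe a class function on the non-elliptic elements by a pair $(f,g)$ of class functions on $\mathrm{Alt}_5=B/\{\pm1\}$ and on $B$. Its values are $f(a)$ at $(a,a)$ and $g(ab)$ at $(a,b)\sigma$.

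Let $X$ consist of the following fourteen irreducible characters:
\begin{itemize}
\item for each irreducible character $\alpha$ of $B$, the character $\alpha\boxtimes\alpha$ with $\sigma$ acting by the flip, which restricts to $(\alpha^2,\alpha)$;
\item for each non-trivial irreducible character $\beta$ of $\mathrm{Alt}_5$, the character $\Ind(\beta\boxtimes1)$, which restricts to $(2\beta,0)$;
\item the determinant, which restricts to $(1,-1)$.
\end{itemize}
This set is Galois stable, and the restrictions are linearly independent. Let $(f,g)$ be locally integral. The stabilizer of the quaternion $1$ is $\mathrm{Alt}_5\times\langle\sigma\rangle$. So $f$ and $a\mapsto g(a^2)$ are virtual characters of $\mathrm{Alt}_5$, congruent modulo $2R(\mathrm{Alt}_5)$.

We claim that $g\in R(B)$. By Brauer's theorem, it suffices to check this on $Q_8$, and on $\langle u\rangle\times\{\pm1\}$ for $u$ of order $3$ or $5$. Let $t=(-1,1)\sigma$, the reflection $x\mapsto-\bar x$. The groups $\langle(u,u)\rangle\times\langle\sigma\rangle$ and $\langle(u,u)\rangle\times\langle t\rangle$ each fix a non-zero vector. Hence $v\mapsto g(v^2)$ and $v\mapsto g(-v^2)$ are virtual characters of $\langle u\rangle$, both congruent to $f$ modulo $2R(\langle u\rangle)$. So $g$ is a virtual character on $\langle u\rangle\times\{\pm1\}$.

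Next let $i\in B$ have order $4$. Restricting $a\mapsto g(a^2)$ to a Klein four-group $V$ gives $g(1)\equiv g(-1)\pmod4$. In a parabolic subgroup of type $A_3$, our function takes the integer values $g(-1)$, $f(i)$ and $g(i)$ on transpositions, double transpositions and $4$-cycles. Summing over $V\times\langle\sigma\rangle$, and over a Sylow $2$-subgroup of this parabolic subgroup, we find
$$f(1)+3f(i)+g(1)+3g(-1)\equiv0\equiv f(1)+3f(i)+2g(-1)+2g(i)\pmod8.$$
Hence $g(1)+g(-1)\equiv2g(i)\pmod8$. Together with the congruence modulo $4$, this says that $g$ is a virtual character on $Q_8$, and the claim follows.

After subtracting characters of the first kind, we have $g=0$, and then $f\in2R(\mathrm{Alt}_5)$. Since $(2,0)=(1,1)+(1,-1)$, the pair $(f,0)$ lies in the span of $X$. So Fact 2 applies, which completes the proof.
\end{proof}

\begin{proposition}\label{fields}
For every finite Coxeter group $G$ and every $F$ as above, we have $R_F(G)=I_F(G)\oplus E_F(G)$, where $E_F(G)=E(G)\cap R_F(G)$. In particular, an element of $R_F(G)$ which vanishes on the elliptic elements lies in $I_F(G)$.
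\end{proposition}

\begin{proof}
The sum is direct since $I_F\subseteq I$. The character of a simple $FG$-module is $\mathrm{Tr}_{L/F}(m\chi)$, where $\chi$ is irreducible, $L=F(\chi)$, and $m\chi\in R_L(G)$. Write $\chi=\bigotimes\chi_i$ according to the irreducible factors $G_i$. Let $\chi'$ be the product of those $\chi_i$ which lie in $E(G_i)$. By Proposition \ref{irr}, each of the other factors is realizable over $L$, and has the form $\iota_i+\eta_i$ with $\iota_i\in I_L(G_i)$ and $\eta_i\in E_L(G_i)$. It follows that $m\chi'$ is realizable over $L$. Expanding the product, $m\chi$ is the sum of $m\chi'\otimes\bigotimes\eta_i\in E_L(G)$ and an element of $I_L(G)$. Finally, the trace maps $E_L$ into $E_F$, and $I_L$ into $I_F$. The last assertion holds because a virtual character vanishing on the elliptic elements has zero component in $E(G)$.
\end{proof}

\begin{corollary}\label{fixed}
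For $T\in\cS$, the group $N_W(W_T)$ fixes $E(W_T)$ pointwise, and preserves each elliptic conjugacy class of $W_T$.
\end{corollary}

\begin{proof}
The first statement follows from Lemma \ref{mono} and Proposition \ref{irr}(1). The second follows from the first, since $E(W_T)$ separates the elliptic classes.
\end{proof}

\noindent{\it Remark:} The statement about conjugacy classes is not new; compare Marquis \cite{M}. What we will need for the integral results is the invariant complement.

\subsection{The negative $K$-theory}
The square formed by $\mZ G$, $\mZ[1/p]G$, $\mZ_pG$ and $\mQ_pG$ has a Mayer--Vietoris sequence \cite[Section V.7]{We}. Its boundary maps $\partial_p\colon K_{n+1}(\mQ_pG)\to K_n(\mZ G)$ are natural in $G$, and exist for infinite groups as well. Let $P_p(G)\subseteq R_{\mQ_p}(G)$ be the image of $K_0(\mZ_pG)$. It consists of the virtual characters which take values in $\mQ_p$ and vanish on all elements of order divisible by $p$ \cite[Section 16.2]{Se}. Carter \cite{C} showed that the maps $\partial_p$ induce an isomorphism
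\begin{equation}\label{carter}
K_{-1}(\mZ G)\cong\coker\Big(R_\mQ(G)\to\bigoplus_pR_{\mQ_p}(G)/P_p(G)\Big).
\end{equation}
(This presentation is also the starting point of Lehner's work \cite{Le} on infinite groups.) The rank of this group is the sum \eqref{kappa} taken over {\it all} $\mQ$-classes $x\neq1$.

Carter also showed that torsion in $K_{-1}(\mZ G)$ arises only from simple components of $\mQ G$ with even Schur index, but odd local index at all primes dividing $|G|$. The Schur index is the least common multiple of the local ones. These are trivial at the finite primes not dividing $|G|$, and by (F1) also at the infinite primes. So $K_{-1}(\mZ G)$ is torsion-free. For the same reason,
\begin{equation}\label{hasse}
\text{a rational valued virtual character lying in every $R_{\mQ_p}(G)$ lies in $R_\mQ(G)$.}
\end{equation}

Let $M(G)$ be the quotient of $K_{-1}(\mZ G)$ by the images of $K_{-1}(\mZ P)$, for all proper parabolic subgroups $P$.

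\begin{Thm}\label{cusp}
The group $M(G)$ is free abelian of rank $\kappa(G)$. The projection $K_{-1}(\mZ G)\to M(G)$ has a section with image in $\sum_p\partial_pE_{\mQ_p}(G)$.
\end{Thm}

\begin{proof}
We may assume $G\neq1$. Write $\bar R_F=R_F(G)/I_F(G)$, and let $\bar P_p$ be the image of $P_p(G)$ in $\bar R_{\mQ_p}$. By \eqref{carter},
$$M(G)=\coker\Big(\bar R_\mQ\to\bigoplus_p\bar R_{\mQ_p}/\bar P_p\Big).$$
After tensoring with $\mC$, the source becomes the space of functions on the elliptic $\mQ$-classes. The $p$-th summand becomes the space of functions on the elliptic $\mQ_p$-classes of order divisible by $p$. The map is injective, since the identity is not elliptic. So the rank is $\kappa(G)$. By Proposition \ref{fields}, $\bigoplus_pE_{\mQ_p}(G)$ maps onto $M(G)$. The section therefore exists as soon as $M(G)$ is torsion-free.

Fix a prime $\ell$, and localize all groups at $\ell$. For a cyclic subgroup $C$ of order prime to $\ell$, let $\epsilon_C$ be the characteristic function of the set of elements whose $\ell'$-part generates a conjugate of $C$. As $C$ varies up to conjugacy, the $\epsilon_C$ are orthogonal idempotents with sum $1$. They are $\mZ_{(\ell)}$-combinations of permutation characters, coming from Dress's idempotents in the Burnside ring \cite{Dr}. So multiplication by $\epsilon_C$ preserves $R_F$, $I_F$ and $P_p$. It suffices to show that each $\epsilon_CM(G)$ is torsion-free.

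\vskip 5pt
\noindent{\bf Case 1: $C$ is generated by an elliptic element.} Then the support of $\epsilon_C$ consists of elliptic elements, so $\epsilon_CI_F=0$. Hence $\epsilon_CM(G)=\epsilon_CK_{-1}(\mZ G)$, which is torsion-free.

\vskip 5pt
\noindent{\bf Case 2: $C$ is generated by a non-elliptic element.} Let $\Pi$ be the set of primes dividing $\ell|C|$. If $p\notin\Pi$, the elements in the support of $\epsilon_C$ have order prime to $p$, so $\epsilon_CR_{\mQ_p}=\epsilon_CP_p$. If $p\in\Pi$, every {\it elliptic} element in the support has order divisible by $p$. (For $p=\ell$, this is because such an element differs from its $\ell'$-part.) Proposition \ref{fields} then gives $\epsilon_C\bar P_p=0$. Thus
$$\epsilon_CM(G)=\coker\Big(\epsilon_C\bar R_\mQ\to\bigoplus_{p\in\Pi}\epsilon_C\bar R_{\mQ_p}\Big).$$

Suppose $(f_p)_{p\in\Pi}$ represents a torsion class. Then there are $k\geq1$ and $f\in\epsilon_C\bar R_\mQ$ with $kf_p=f$ for all $p\in\Pi$. Identify each $\bar R_F$ with $E_F(G)\subseteq E(G)$. The $f_p$ all become the same rational valued element $\eta=f/k$ of $E(G)$, and $\eta\in R_{\mQ_p}$ for $p\in\Pi$. So the product $\epsilon_C\eta$ lies in $R_{\mQ_p}$ for $p\in\Pi$. For $p\notin\Pi$, it is rational valued and vanishes on elements of order divisible by $p$, so it lies in $P_p\subseteq R_{\mQ_p}$. By \eqref{hasse}, $\epsilon_C\eta\in R_\mQ$. Its class in $\epsilon_C\bar R_\mQ$ maps to $(f_p)$, so the torsion class is zero.
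\end{proof}

\subsection{The class group and the Whitehead group}
Passing to dual modules, by means of the involution $g\mapsto g^{-1}$, gives a self-map $\vartheta$ of the spectrum $\mathbf K(\Lambda\Gamma)$. It is natural in the commutative ring $\Lambda$ and the group $\Gamma$, so it commutes with the $\partial_p$. It sends $[P]$ to $[P^*]$ in $K_0$, and an invertible matrix to the inverse of its conjugate transpose in $K_1$.

\begin{proposition}\label{dual}
The map $\vartheta$ acts as $+1$ on $K_{-1}(\mZ G)$, and as $-1$ on $\tK_0(\mZ G)$ and on $K_1(\mZ G)[1/2]$. If $G$ is a Weyl group, then $K_1(\mZ G)[1/2]=0$.
\end{proposition}

\begin{proof}
All representations of $G$ are self-dual by (F1). So $\vartheta$ is trivial on $K_0(\mQ_pG)$, and hence on $K_{-1}(\mZ G)$ by \eqref{carter}. For $F=\mQ$ or $\mQ_p$, determinants embed $K_1(FG)$ in $\Hom(R(G),\bar F^\times)$ \cite[Chapter 2]{O}. We have $\Det(\vartheta u)(\chi)=\Det(u)(\bar\chi)^{-1}$, so $\vartheta=-1$ on $K_1(FG)$. The locally free class group $\tK_0(\mZ G)$ is generated by the groups $\partial_pK_1(\mQ_pG)$, so $\vartheta=-1$ there as well. For a Weyl group, the determinants of elements of $K_1(\mZ G)$ are $\pm1$. Both statements about $K_1$ now follow from:

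\vskip 5pt
\noindent{\bf Fact 3:} The kernel $SK_1(\mZ G)$ of $K_1(\mZ G)\to K_1(\mQ G)$ is a $2$-group.
\vskip 5pt

We use two results from Oliver's book. First, $SK_1(\mZ G)$ embeds in $\bigoplus_pSK_1(\mZ_pG)$ whenever $\mR G$ is a product of matrix algebras over $\mR$ \cite[Chapters 3--5]{O}. Second, $SK_1(\mZ_pG)$ is a quotient of the sum of the $p$-parts of the groups $H_2(Z)/H_2^{ab}(Z)$ \cite[Chapter 12]{O}. Here $Z$ runs over the centralizers of elements of order prime to $p$, and $H_2^{ab}$ is generated by the classes coming from abelian subgroups. So it suffices to check, for odd $p$, that a Sylow $p$-subgroup $P$ of $Z$ satisfies $H_2(P)=H_2^{ab}(P)$. This property passes to direct products by the K\"unneth formula, so we may assume $G$ is irreducible.

In types $A$, $B$ and $D$, the group $P$ is a Sylow subgroup of a product of symmetric groups. It is thus a product of iterated wreath products of $C_p$. The property passes from $P'$ to $P'\wr C_p$. Indeed, $H_2(C_p)$ and $H_1(C_p;H_1((P')^p))$ vanish, so $H_2((P')^p)\to H_2(P'\wr C_p)$ is onto.

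In the other types the Sylow $p$-subgroups of $G$ are abelian, except for $p=3$ in types $E_6$, $E_7$, $E_8$. There, a reflection subgroup of type $A_2^3$, $A_2^3$, $A_2^4$ provides an abelian subgroup of index $3$. So $P$ has an abelian normal subgroup with cyclic quotient, and such groups have the required property \cite[Chapters 7--8]{O}.
\end{proof}

\section{Homology of $E_{\fin}W$}

We now return to an arbitrary Coxeter group $W$, and to the spectral sequence \eqref{ss}. We identify its bottom row (Section 4.1), compute the ranks in all degrees (Section 4.2), and study the differentials (Section 4.3). Throughout, we write
$$\cH_i=\bigoplus_{T\in\cT}H_i(Y_T;\mZ)^{\kappa(T)}.$$

\subsection{Analysis of the chain complex}
For each $T\in\cT$, choose a section $s_T\colon M(W_T)\to K_{-1}(\mZ W_T)$ as in Theorem \ref{cusp}. By Corollary \ref{fixed}, its image is fixed pointwise by $N_W(W_T)$. Let $c\in\cC_T(U)$ be represented by $w^{-1}W_Tw\subseteq W_U$. Composing $s_T$ with conjugation by $w$, and then inducing, we get a map $M(W_T)\to K_{-1}(\mZ W_U)$. The element $w$ is determined by $c$ up to $N_W(W_T)$ on the left and $W_U$ on the right. So this map depends only on $c$. We obtain homomorphisms
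$$\Phi_U\colon\bigoplus_{T\in\cT}\mZ[\cC_T(U)]\otimes M(W_T)\longrightarrow K_{-1}(\mZ W_U),$$
which are natural in $U\in\cS$.

\begin{proposition}\label{row}
Each $\Phi_U$ is an isomorphism. Consequently $E^2_{i,-1}\cong\cH_i$ for all $i$.
\end{proposition}

\begin{proof}
By induction on $|U|$, the image of $\Phi_U$ contains everything induced from proper parabolic subgroups of $W_U$. The summand for the class of $W_U$ itself maps onto $M(W_U)$. So $\Phi_U$ is onto. By Theorem \ref{cusp}, its source is free of rank $\sum_{c\in\cC(U)}\kappa(c)$.

By (F2), the $\mQ$-classes of $W_U$ correspond to the elliptic $\mQ$-classes of its parabolic subgroups. The numbers $g_p(x)$ are preserved, since they depend only on which powers of $x$ are conjugate to $x$. So the target has the same rank, and $\Phi_U$ is an isomorphism. Finally, the chain complex computing $H_*(\cS;\mZ[\cC_T])$ is the simplicial chain complex of $Y_T$.
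\end{proof}

In total degree $-1$, the only non-zero term of the spectral sequence is $E^2_{0,-1}\cong\cH_0$. The Nil-term vanishes in this degree, and each $Y_T$ is connected. This proves:

\begin{Thm}\label{Kminus}
For every Coxeter group $W$, the group $K_{-1}(\mZ W)$ is free abelian of rank $\sum_{T\in\cT}\kappa(T)$.
\end{Thm}

As an application, we can extend the vanishing criterion of \cite[Corollary 3]{LMO}, which concerns dihedral groups and their products with $\mZ/2$.

\begin{corollary}
$K_{-1}(\mZ W)=0$ if and only if every element of finite order in $W$ has prime power order.
\end{corollary}

\begin{proof}
Every element of finite order is conjugate to an elliptic element $x$ of some $W_T$. The term of $x$ in \eqref{kappa} is positive if two primes divide its order. It is zero if the order is a power of $p$, since $p$ is totally ramified in $\mQ(\zeta_{p^k})$.
\end{proof}

\subsection{The ranks in all degrees}
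For $T\in\cS$ and $q\in\mZ$, set
$$\rho_q(T)=\begin{cases}
\kappa(T),&q=-1,\\
1,&q=0\text{ and }T=\emptyset,\\
e(T)-e_\mQ(T),&q=1,\\
e(T),&q\geq5\text{ and }q\equiv1\pmod4,\\
0,&\text{otherwise.}
\end{cases}$$

\begin{Thm}\label{ranks}
For every Coxeter group $W$ and every integer $n$,
$$\rk K_n(\mZ W)=\sum_{T\in\cT}\ \sum_{i+q=n}b_i(Y_T)\,\rho_q(T).$$
In particular,
\begin{align*}
\rk\tK_0(\mZ W)&=\sum_{T\in\cT}\kappa(T)\,b_1(Y_T),\\
\rk Wh(W)&=\sum_{T\in\cT}\big[e(T)-e_\mQ(T)+\kappa(T)\,b_2(Y_T)\big].
\end{align*}
\end{Thm}

\begin{proof}
We evaluate \eqref{chern}. Every finite cyclic subgroup is conjugate to a group $C$ generated by an elliptic element of $W_T$, for a unique $T\in\cT$. An element conjugating one such subgroup of $W_T$ to another lies in $N=N_W(W_T)$. By Corollary \ref{fixed}, $N=W_T\cdot Z_W(C)$. This has three consequences.
\begin{itemize}
\item The group $C$ is unique up to conjugacy in $W_T$.
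\item The groups $N_W(C)$ and $N_{W_T}(C)$ induce the same automorphisms of $C$.
\item The map $Z_W(C)\to N/W_T$ is onto with finite kernel. So by \eqref{YN} we have $H_*(Z_W(C);\mQ)\cong H_*(Y_T;\mQ)$. The group $N_W(C)$ acts trivially here, since it acts on $N/W_T$ by inner automorphisms.
\end{itemize}
The formula therefore holds with $\rho_q(T)$ replaced by
$$\rho'_q(T)=\sum_C\dim\Theta_q(C)_{N_{W_T}(C)},$$
where $C$ runs over the elliptic cyclic subgroups of $W_T$ up to conjugacy. Applied to a finite group $W_U$, it reads $\rk K_q(\mZ W_U)=\sum_{c\in\cC(U)}\rho'_q(c)$.

These ranks are known, by theorems of Carter, Swan, Bass and Borel (see \cite{C}, \cite{O}, \cite{K}). The rank is $1$ for $q=0$. Since all characters of $W_U$ are real, for $q=1$ it is the number of classes minus the number of $\mQ$-classes. For $q\geq2$ it is the number of classes if $q\equiv1\pmod4$, and $0$ otherwise. The case $q=-1$ was treated in Proposition \ref{row}. By (F2), the rank equals $\sum_{c\in\cC(U)}\rho_q(c)$ in every case. Induction on $|U|$ gives $\rho'_q=\rho_q$. The last two formulas follow because $Y_\emptyset$ is contractible and $W^{ab}$ is finite.
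\end{proof}

\subsection{Collapsing of the spectral sequence}
In what follows, $H_i(\cS;\tK_0)$ and $H_i(\cS;Wh)$ have coefficients $U\mapsto\tK_0(\mZ W_U)$ and $U\mapsto Wh(W_U)$. The groups $H_i(\cS;\tK_0)$ are finite.

\begin{Thm}\label{integral}
Let $W$ be a Coxeter group.
\begin{enumerate}
\item We have $\tK_0(\mZ W)\cong\mathcal A_0\oplus\cN_0(W)$, where $\mathcal A_0$ lies in an exact sequence
$$\cH_2\xrightarrow{\ d\ }H_0(\cS;\tK_0)\to\mathcal A_0\to\cH_1\to0,\qquad\text{with }2d=0.$$
\item After tensoring all groups with $\mZ[1/2]$, we have
\begin{align*}
\tK_0(\mZ W)&\cong\cH_1\oplus H_0(\cS;\tK_0)\oplus\cN_0(W),\\
Wh(W)&\cong\cH_2\oplus\mathcal A_1\oplus\cN_1(W),
\end{align*}
where $\mathcal A_1$ lies in an exact sequence
$$H_2(\cS;\tK_0)\to H_0(\cS;Wh)\to\mathcal A_1\to H_1(\cS;\tK_0)\to0.$$
If all finite labels of $W$ lie in $\{2,3,4,6\}$, then $\mathcal A_1\cong H_1(\cS;\tK_0)$.
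\end{enumerate}
\end{Thm}

\begin{proof}
The augmentation splits the constant diagram $\mathbf K(\mZ)$ off from $U\mapsto\mathbf K(\mZ W_U)$. As $\cS$ has a least element, this summand contributes just $K_*(\mZ)$, and we discard it. The rows $q=-1$ and $q=0$ of the remaining spectral sequence are $\cH_*$ and $H_*(\cS;\tK_0)$. After inverting $2$, the row $q=1$ is $H_*(\cS;Wh)$, because Coxeter groups abelianize to $2$-groups. The exact sequence in (1) is the sequence of low degree terms.

The duality $\vartheta$ acts on the spectral sequence. By Proposition \ref{dual}, it is $+1$ on the row $q=-1$, and $-1$ on the row $q=0$. Hence $d=-d$. Moreover, the endomorphism $1+\vartheta$ of $\mathcal A_0$ kills the image of $H_0(\cS;\tK_0)$, and induces multiplication by $2$ on $\cH_1$. This gives (1), and the first isomorphism in (2).

Now invert $2$. Then $\vartheta=-1$ on the row $q=1$ as well. So all differentials from the row $q=-1$ to the rows $q=0,1$ vanish. In total degree $1$ we are left with
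$$E^\infty_{2,-1}=\cH_2,\qquad E^\infty_{1,0}=H_1(\cS;\tK_0),\qquad E^\infty_{0,1}=\coker\big(H_2(\cS;\tK_0)\to H_0(\cS;Wh)\big).$$
Let $\mathcal A_1$ be the step of the filtration made of the last two terms. The endomorphism $(1+\vartheta)^2$ kills $\mathcal A_1$, and induces multiplication by $4$ on the quotient $\cH_2$. So the extension splits. If all finite labels lie in $\{2,3,4,6\}$, then every $W_U$ is a Weyl group, and the row $q=1$ vanishes by Proposition \ref{dual}.
\end{proof}

\noindent{\it Remark:} Example \ref{noncollapse} shows that $d$ can be non-zero. So $H_0(\cS;\tK_0)$ need not inject into $\tK_0(\mZ W)$ before $2$ is inverted.

\section{Appendix: concrete examples}

We begin by comparing our formulas with those of \cite{LMO}.

\begin{example}
For the reflection group of a finite volume Coxeter polyhedron in $\mH^3$, Theorems \ref{Kminus} and \ref{ranks} reduce to \cite[Theorems 6 and 5]{LMO}.
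\end{example}

\begin{proof}
The numbers $\kappa$ and $e-e_\mQ$ vanish unless $T$ has type $I_2(n)$ with $n\geq5$, or has rank $3$. Such subsets correspond to edges and to finite vertices. No elementary move changes them, so each $Y_T$ is a cone. In the notation of \cite[Section 3]{LMO}, formula \eqref{kappa} gives
$$\kappa(I_2(n))=1-\delta(n)+\tau(n),\qquad\kappa(I_2(n)\times A_1)=\sigma_2(n)-\delta(n)+\tau(n),$$
and both types have $e-e_\mQ=(n+\epsilon)/2-\delta(n)$. For the types $A_3$, $B_3$, $H_3$, we get $\kappa=0,1,2$ and $e-e_\mQ=0,0,1$. Summing over the edges and vertices gives the two formulas.
\end{proof}

Next we consider an affine family. For a partition $\lambda$, let $\gcd(\lambda)$ be the greatest common divisor of its parts. Let $d(\lambda)$ be the number of distinct parts, and let $\omega(\lambda)$ be the number of primes dividing some part.

\begin{example}
Let $W$ be the affine Weyl group of type $\tilde A_{n-1}$. For $i=0,1,2$, the ranks of $K_{-1}(\mZ W)$, $\tK_0(\mZ W)$ and $Wh(W)$ are respectively
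$$\sum_{\lambda\vdash n,\ \lambda\neq(1^n)}\gcd(\lambda)\,\big(\omega(\lambda)-1\big)\binom{d(\lambda)-1}{i}.$$
For $\tilde A_5$, these ranks are $7$, $2$ and $1$.
\end{example}

\begin{proof}
The group $W$ is the kernel of the coordinate sum $\mZ^n\rtimes S_n\to\mZ$. Each $W_T$ is of type $A$ and has one elliptic class, so $\cT$ corresponds to the classes of elements of finite order. Such an element is conjugate in $\mZ^n\rtimes S_n$ to a permutation $w$, of cycle type $\lambda$ say. The centralizer of $w$ maps onto $\gcd(\lambda)\mZ$. So the class of $w$ splits into $\gcd(\lambda)$ classes of $W$, related by automorphisms. Each has $\kappa=\omega(\lambda)-1$, provided $w\neq1$.

By the proof of Theorem \ref{ranks}, $H_*(Y_T;\mQ)\cong H_*(Z_W(w);\mQ)$. This is the algebra of invariants in the exterior algebra on the $w$-fixed vectors of coordinate sum zero. The centralizer acts through a product of symmetric groups. The fixed space is the sum of their reflection representations and a trivial representation of dimension $d(\lambda)-1$. A reflection representation has no invariants in its positive exterior powers, so $b_i(Y_T)=\binom{d(\lambda)-1}{i}$.
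\end{proof}

\begin{example}
Let $A$ be a finite abelian group of odd order. There is a Coxeter group $W$, with labels in $\{2,3,\infty\}$ and with all finite subgroups embedding in $(S_3)^4$, such that $A$ is a direct summand of both $\tK_0(\mZ W)$ and $Wh(W)$.
\end{example}

\begin{proof}
Choose a finite connected simplicial $2$-complex $X$ with $H_1(X)\cong A$, and with $r\geq1$ triangles. Let $\Lambda$ be the barycentric subdivision of its $1$-skeleton. Let $\Lambda'$ be the graph in which two vertices $u,u'$ are each joined to one vertex $v_t$ for every triangle $t$.

Let $W'$ be generated by the vertices of $\Lambda$ and $\Lambda'$. Within each graph, adjacent vertices get the label $3$, and non-adjacent ones the label $\infty$. A vertex $x$ of $\Lambda$ commutes with $u$ and $u'$. It commutes with $v_t$ if $x\in\partial t$, and the label is $\infty$ otherwise. Set $W=W'\times W(A_2)\times W(\tilde A_2)$. As neither graph contains a triangle, the finite subgroups embed in $(S_3)^4$.

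Let $T$ consist of a vertex of $\Lambda$, the vertex $u$, both generators of $A_2$, and one generator of $\tilde A_2$. It has type $A_2\times A_1^3$, so $\kappa(T)=1$. The poset defining $Y_T$ is the face poset of $Z\times S^1$, where
$$Z=\big(\Lambda\times\{u,u'\}\big)\cup\bigcup_t\partial t\times\big([u,v_t]\cup[v_t,u']\big)\subseteq\Lambda\times\Lambda'.$$
Thus $Z$ consists of two copies of $\Lambda$ joined by $r$ cylinders, and $H_1(Z)\cong\mZ^{r-1}\oplus H_1(\Lambda)\oplus H_1(X)$. So $A$ is a summand of both $H_1(Y_T)$ and $H_2(Y_T)$. Since $A$ has odd order, Theorem \ref{integral}(2) gives the result.
\end{proof}

Lastly, we show that the spectral sequence does not always collapse.

\begin{example}\label{noncollapse}
Let $W=W(\tilde D_4)\times\langle a\rangle$, where $a$ has order $2$. Then the natural map $H_0(\cS;\tK_0)\to\tK_0(\mZ W)$ is not injective, so $d\neq0$.
\end{example}

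\begin{proof}
Write $W(\tilde D_4)=Q\rtimes W(D_4)$, where $Q\subset\mZ^4$ consists of the vectors with even coordinate sum. Let $S_3$ permute the first three coordinates, and set $H=S_3\times\langle a\rangle$. Consider the points
$$y_1=0,\qquad y_2=(0,0,0,1),\qquad y_3=\tfrac12(1,1,1,3),\qquad y_4=\tfrac12(1,1,1,1).$$
The point reflections $z_i\colon y\mapsto2y_i-y$ lie in $W(\tilde D_4)$, centralize $H$, and satisfy $z_1z_2z_3z_4=1$. Let $G_i$ be the product of $\langle a\rangle$ with the stabilizer of $y_i$. This is a maximal finite parabolic subgroup containing $H$ and $z_i$. Since $y_i\notin Q$ for $i>1$, none of $G_2,G_3,G_4$ is conjugate to $G=G_1=W(D_4)\times\langle a\rangle$.

Let $\theta_i\in K_1(\mQ_3G_i)$ be the class of the automorphism $z_i$ of the module $\mQ_3[G_i/H]$. In $K_1(\mQ_3W)$, these become automorphisms of the single module $\mQ_3[W/H]$, with product $1$. So the classes $\partial_3\theta_i\in\tK_0(\mZ G_i)$ sum to zero in $\tK_0(\mZ W)$. Conjugating the $G_i$ to standard subgroups, we can also form their sum in the colimit $H_0(\cS;\tK_0)$. To see that this sum is non-zero, it suffices to find a homomorphism $\phi\colon\tK_0(\mZ G)\to\{\pm1\}$ which kills the classes induced from proper parabolic subgroups, and has $\phi(\partial_3\theta_1)=-1$. Indeed, such a $\phi$ extends to the colimit, trivially on all the other $\tK_0(\mZ W_U)$.

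We use Fr\"ohlich's description \cite[\S52]{CR}. As all characters of $G$ are rational, $\tK_0(\mZ G)$ is the quotient of $\Hom(R(G),J_\mQ)$ by $\Hom(R(G),\mQ^\times)$ and by the determinants of the units of $\mR G$ and of the $\mZ_pG$. Here $J_\mQ$ is the idele group, and induction corresponds to restriction of characters. Let $\lambda\colon J_\mQ\to\{\pm1\}$ be the character attached to $\mQ(\sqrt3)$. It is trivial on $\mQ^\times$, on $\mR^\times$, and on $\mZ_p^\times$ for $p\geq5$. On $\mZ_2^\times$ and $\mZ_3^\times$, it is the non-trivial character modulo $4$ and modulo $3$.

Let $\xi\in R(S_3)$ be the two-dimensional irreducible character minus the two linear ones, and set $\psi=\Ind_{S_3}^G\xi$. The elements of order $3$ in $G$ form one class, with centralizers of order $12$. The character $\psi$ equals $-12$ on this class, and vanishes elsewhere. We define $\phi(f)=\lambda(f(\psi))$.

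To see that $\phi$ is well defined, first let $u\in(\mZ_3G)^\times$. The Brauer character of $\psi$ modulo $3$ is zero, so $\Det(u)(\psi)\equiv1\pmod3$. Next let $u\in(\mZ_2G)^\times$, and put $V=\langle z_1,a\rangle$. Then $\psi$ is induced from the character $\xi\boxtimes\mathrm{reg}_V$ of $S_3\times V$, and $\xi$ is afforded by $\mZ_2$-lattices. So $\Det(u)(\psi)$ is the norm to $\mZ_2$ of a unit of $\mZ_2V$. The norm of such a unit to $\mZ_2\langle a\rangle$ is a difference of two squares, so it has the form $c_0+2c_1a$ with $c_0$ odd. The full norm is then $c_0^2-4c_1^2\equiv1\pmod4$, as required.

A proper parabolic subgroup $P$ containing an element of order $3$ has type $A_2$, $A_3$, $A_2\times A_1$, $A_3\times A_1$ or $D_4$. It has one class of such elements, with centralizers of order $3$ or $6$. After conjugating, $\psi|_P$ is therefore $4\Ind_{S_3}^P\xi$ or $2\Ind_{S_3}^P\xi$. For the other proper parabolic subgroups, $\psi|_P=0$. So $\phi$ kills all induced classes.

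Finally, $\partial_3\theta_1$ is represented by the function which equals $\Det\theta_1$ at the prime $3$, and $1$ elsewhere. We have $\Det\theta_1(\psi)=(-1)^m$, where $m$ is the multiplicity in $\psi|_{H\times\langle z_1\rangle}$ of the non-trivial character with kernel $H$. This multiplicity is $2\cdot(-12)/24=-1$. Hence $\phi(\partial_3\theta_1)=-1$, which completes the proof.
\end{proof}

\end{document}
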